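# The Ni–Serrin problem for the prescribed mean curvature equation: the sharp exponent in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ni and Serrin asked whether $-\operatorname{div}\big(Du/\sqrt{1+|Du|^2}\big)=u^q$ has ground states in $\mathbb R^N$ for $\frac N{N-2}<q<\frac{N+2}{N-2}$. We settle the question in all sufficiently large dimensions. Ground states exist if and only if $q\ge q_*(N)$, where $q_*(N)$ lies below the Sobolev exponent by an exponentially small amount, which we determine asymptotically. In every dimension $N\geq3$ we prove that all ground states in this range are radial, and that ground states of bounded variation exist throughout the range.

## 1. Introduction

Let $N\ge3$ and $q>1$, and put $q_0=\frac N{N-2}$, $q_S=\frac{N+2}{N-2}$. A *ground state* is a $C^2$ solution of

$$-\operatorname{div}\frac{Du}{\sqrt{1+|Du|^2}}=u^q,\qquad u>0\ \text{ in }\mathbb R^N,\qquad u(x)\to0\ \text{ as }|x|\to\infty. \tag{1.1}$$

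**Known results.** Ni and Serrin [NS] proved that there are no radial ground states for $q\le q_0$, and infinitely many for $q\ge q_S$; see also [APS]. Nonexistence for $q\le q_0$ holds without symmetry [BP]. Ni and Serrin asked what happens for $q_0<q<q_S$, where the Lane–Emden equation $-\Delta u=u^q$ has no positive entire solution [GS].

Clément, Manásevich and Mitidieri [CMM] excluded radial ground states for $q$ near $q_0$. Del Pino and Guerra [DG] constructed ground states for $q<q_S$ sufficiently close to $q_S$. Xu [X] recently recorded that the picture in the intermediate range remains open. To my knowledge, in no dimension was it known that a single exponent separates existence from nonexistence.

**New results.** Let $B$ be the unique solution on $\mathbb R$ of

$$B'(s)=\sqrt{1-B(s)e^{-s}},\qquad 0\le B(s)\le e^s, \tag{1.2}$$

and let $\Gamma=\lim_{s\to\infty}e^{B(s)-s}\in(0,e]$. These objects are constructed in §3.

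**Theorem 1.** *There is $N_0$ such that for each $N\ge N_0$ there is $q_*(N)\in(q_0,q_S)$ for which (1.1) has a solution if and only if $q\ge q_*(N)$. Moreover,*

$$q_S-q_*(N)=\Big(\frac{\sqrt6}{54}\,\Gamma+o(1)\Big)\,N\Big(\frac{3\sqrt3}{8}\Big)^N\qquad\text{as }N\to\infty .$$

No symmetry or decay rate is assumed, thanks to the next result.

**Theorem 2.** *Let $N\ge3$ and $q_0<q<q_S$. Every ground state is radially symmetric about some point.*

A *BV ground state* is a bounded positive $u\in BV_{\rm loc}(\mathbb R^N)$, tending to $0$ at infinity, such that

$$\int_\Omega\sqrt{1+|Dv|^2}\ \ge\ \int_\Omega\sqrt{1+|Du|^2}+\int_\Omega u^q(v-u)\,dx \tag{1.3}$$

for every ball $\Omega$ and every $v\in BV_{\rm loc}$ with $\operatorname{supp}(v-u)\Subset\Omega$. In this class the threshold $q_*$ disappears.

**Theorem 3.** *Let $N\ge3$ and $q>q_0$. For every sufficiently large $d$ there is a radial BV ground state with $u(0)=d$. It is smooth except for a jump across one sphere.*

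I have not computed $N_0$. For $3\le N<N_0$, I do not prove that the classical existence set is an interval.

**Method.** An auxiliary truncation of the operator, and the use of jumps in Theorem 3, come from the work of Boscaggin, Colasuonno and De Coster [BCD] on a one-dimensional Neumann problem. Like them, we shoot in the plane of $u$ and its *flux*, and estimate the flux and the energy, which stay controlled when the gradient does not. Jumps occur only where the flux saturates. Here this yields estimates uniform up to gradient blow-up and uniform in $N$. The main steps are a comparison principle for the flux (Lemma 2.2), monotonicity in $q$ (§5), and a gradient bound obtained by counting zeros (§6).

Sections 2–6 treat radial solutions. Unless stated otherwise, $q_0<q<q_S$.

## 2. The shooting problem

Put $n=N-1$, $\varphi(p)=p/\sqrt{1+p^2}$, and

$$\beta=\frac2{q-1}\in\Big(\frac{N-2}2,N-2\Big),\qquad \kappa=\frac N{q+1}-\frac{N-2}2=\frac{(N-2)(q_S-q)}{2(q+1)}>0 .$$

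Write the radial solution of height $d$ as $U_d(r)=d\,u(r/d)$, and set $\lambda=d^{q+1}$. With the flux $w=-\varphi(u')$, the equation becomes

$$u'=-\varphi^{-1}(w),\qquad (r^nw)'=r^nf,\qquad f=\lambda u^q,\qquad u(0)=1,\quad w(0)=0. \tag{2.1}$$

Let $[0,R)$ be the maximal interval on which $u>0$ and $w<1$.

As in [BCD], let $\varphi_k$ be the $C^1$ function equal to $\varphi$ on $[-k,k]$ and affine outside. Replacing $\varphi$ by $\varphi_k$ and $u^q$ by $u_+^q$ gives a problem whose solutions are global and $C^1$ in $(q,\lambda)$. For large $k$ they agree with $u$ on any given compact subset of $[0,R)$.

Call $(q,\lambda)$ *regular* if $\sup_{[0,R)}w<1$. Then one truncation suffices, and either $R=\infty$ or $u$ *crosses*, meaning $u(R)=0>u'(R)$. Being regular and crossing is an open condition.

Write $w=\sin\psi$, $c=\cos\psi$, $T=\tan\psi=-u'$, and

$$\theta=-\ln u,\quad \xi=\frac ru,\quad X=\xi T,\quad Y=\frac{rf}w,\quad S=uf,\quad b=\frac{r^2f}{Nu},\quad H=r^nuw .$$

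Then $Nb=cXY$ and $w^2=NbS/Y^2$. A dot denotes $d/dt$, where $t=\ln r$. We also use the variable $\tau$ defined by $d\tau=dt/c$, so that $r\,d\tau$ is arclength along the graph. Differentiation gives

$$\begin{gathered}\dot\theta=X,\quad \dot w=w(Y-n),\quad \dot\xi=\xi(1+X),\quad \dot b=b\,(2-(q-1)X),\quad \dot H=H(Y-X),\\ \dot Y=Y(N-Y-qX),\qquad \dot X=X\big(2-N+X+Y+T^2(Y-n)\big).\end{gathered} \tag{2.2}$$

Define the energy, the Pohozaev function (cf. [NS]) and an auxiliary function by

$$E=1-c+\frac S{q+1},\qquad P=r^NE-\frac{NH}{q+1},\qquad \ell=\frac X2-\frac{N-Y}{q+1}.$$

They satisfy

$$\dot E=-\frac{nw^2}c,\qquad \dot P=HX\Big(\kappa-\frac{Nw^2}{2(1+c)^2}\Big),\qquad \dot\ell+(Y-X)\ell=X\Big(\kappa+\frac{T^2(Y-n)}2\Big). \tag{2.3}$$

Note that $w^2\le2E\le 2w^2+S$. Since $f$ decreases, $0<Y<N=Y(0+)$. Hence $w/r$ decreases from $\lambda/N$.

If $R=\infty$, then $-u'\ge\lambda ru^q/N$ gives $u=O(r^{-\beta})$, and then (2.1) gives $w=O(r^{-\beta-1})$. So $R=\infty$ exactly when $U_d$ is a ground state. In that case $(q,\lambda)$ is regular and $P(\infty)=0$, whence

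$$\kappa\int_0^\infty H\,d\theta=\frac N2\int_0^\infty\frac{Hw^2}{(1+c)^2}\,d\theta . \tag{2.4}$$

Limits of integration in such integrals always refer to $r$.

The linearized operator is $L\eta=r^{-n}(r^nc^3\eta')'+q\lambda u^{q-1}\eta$. One computes

$$LT=\frac{nw}{r^2},\qquad L(ru'-u)=-(q+1)f,\qquad Lu=(q-1)f+\frac{w^3}r(3Y-2n).$$

Consequently, for any function $\omega$, and for $Z=-ru'-\beta u=u(X-\beta)$,

$$\frac{r^2}wL(T\omega)=\omega_{\tau\tau}+c(2Y-N)\omega_\tau+n\omega,\qquad LZ=(1+\beta)\frac{w^3}r(2n-3Y). \tag{2.5}$$

The first lemma is a vertical point estimate of a classical kind; compare [APS].

**Lemma 2.1.** *Let $q>1$ and $\lambda>2qN^2$. Then $R\le N^2/(n\lambda)$, $w(R-)=1$ and $u(R-)\ge1-\frac1{qN}$.*

*Proof.* We have $d(1-c)=(f-nw/r)\,|du|$ and $w/r\le\lambda/N$. Hence

$$1>1-c\ge\lambda\int_u^1\Big(v^q-\frac nN\Big)dv\ge\lambda\int_u^1\Big(\frac1N-q(1-v)\Big)dv .$$

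At $u=1-\frac1{qN}$ the right side equals $\lambda/(2qN^2)>1$, so $u$ stays above this value. Thus $f\ge\lambda n/N$ and $r<Nw/f\le N^2/(n\lambda)$. As $r^nw$ is monotone, $w(R-)$ exists, and it equals $1$ by maximality. ∎

**Lemma 2.2.** *Suppose that $Y$ takes the value $n$ in $(0,R)$, first at $r_0$. If $\tilde q\ge q$ and $0<\tilde\lambda\le\lambda$, then the solution with parameters $(\tilde q,\tilde\lambda)$ satisfies $\tilde w\le w_0:=w(r_0)$. In particular it is regular.*

*Proof.* By continuous dependence we may assume $\tilde\lambda<\lambda$. At $r_0$ we have $\dot Y=n(1-qX)\le0$. Equality would give $\ddot Y=-nqX(1+X)<0$, contradicting $Y>n$ before $r_0$. So $qX(r_0)>1$.

On $(0,r_0]$ regard $\xi,X,Y$ as functions $\xi_*,X_*,Y_*$ of $w\in(0,w_0]$. Evaluate these at $\tilde w$, and set $D_1=\ln(\tilde\xi/\xi_*)$, $D_2=Y_*-\tilde Y$. As $r\to0$,

$$\xi\sim \frac{Nw}\lambda,\qquad N-Y\sim\frac{qN^2w^2}{(N+2)\lambda},$$

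so $D_1,D_2>0$ initially. While $\tilde w<w_0$, we have $\tilde X=X_*e^{D_1}$, and (2.2) gives

$$\dot D_1=\tilde X-X_*+\frac{1+X_*}{Y_*-n}D_2,\qquad \dot D_2=h\,D_2+\tilde Y(\tilde q\tilde X-qX_*)$$

with $h$ continuous. Hence $D_1$ and $D_2$ stay positive.

Suppose $\tilde w$ reaches $w_0$. There $\tilde Y\ge n$ and $D_1,D_2\ge0$, so $\tilde Y=n$ and $\tilde q\tilde X>1$. Thus $\tilde w$ has a nondegenerate local maximum. Immediately afterwards $\tilde w<w_0$, $\tilde Y<n$ and $\tilde\xi>\xi_*(w_0)$. So $D_1,D_2>0$ again, and the argument restarts. Such contact points cannot accumulate, since a limit point would also be a nondegenerate maximum. ∎

## 3. The profile in high dimensions

In §§3–6, $N$ is large, so that $q<2$. The letter $C$ denotes absolute constants, and $o(1)$ refers to $N\to\infty$, uniformly in the parameters under consideration. Put

$$a=10^{-4},\qquad \varepsilon=e^{-aN/4},\qquad\gamma=\tfrac{3\sqrt3}8,\qquad y=Y/N .$$

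Let $r(K)$ be the first radius at which $b=K$, and let $r_a=r(aN)$.

**Lemma 3.1.** *Let $\lambda\le2qN^2$, and let $J\subset(0,R)$ be the maximal initial interval on which $b\le aN$.*

1. *If $1\le K\le aN$ and $b\le K$ on $(0,r]$, then $N-Y\le7\sqrt{KN}$ there. In particular $y\ge0.9$ on $J$.*
2. *At points of $J$ with $b\ge1$, we have $S\le Ne^{1-b}$ and $w^2\le2be^{1-b}$. Where $b\ge10$, we have $w\le\frac1{10}$, $b\le X\le2b$ and $b\le\dot b\le2b$.*
3. *On $J$, $\theta\le CN$ and $\int_0^rH\,d\theta\le H(r)$.*
4. *The pair $(q,\lambda)$ is regular if and only if $b$ reaches $10$. In that case $b$ reaches $aN$, and $w^2\le CN\varepsilon^2$ on $[r(aN/2),R)$.*

*Proof.* (1) Let $\mu=\sqrt{K/N}\le0.01$. As long as $Y\ge N/2$, we have $cX\le2K$. Since $\psi_\tau=w(Y-n)$,

$$\frac d{d\tau}\Big(\ln\frac NY+\mu\psi\Big)=qcX+\mu w-(c+\mu w)(N-Y)\le5K-\mu(N-Y).$$

This is nonpositive when $N-Y\ge5\mu N$. Since $0\le\psi<\pi/2$, we get

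$$1-y\le\ln(N/Y)\le-\ln(1-5\mu)+\mu\pi/2\le7\mu .$$

In particular $Y$ never reaches $N/2$.

(2) By (2.2), $db/d\theta\le2b/X\le2$. At $r(1)$ we have $S=w^2Y^2/N\le N$. Since $S=\lambda e^{-(q+1)\theta}$, the bound on $S$ follows, and then so does the bound on $w^2=NbS/Y^2$. Wherever $w\le\frac12$ in $J$, we have $X=b/(cy)\in[b,2b]$ and $(q-1)X\le1$, so $b\le\dot b\le2b$.

(3) Where $w\le\frac12$, we have just seen that $d\theta\le2\,db$. Where $w\ge\frac12$, we have $b\le10$, hence $S\ge N/100$ and $u^{q+1}\ge1/(400N)$. Thus $\theta\le\ln(400N)+2b$ on $J$.

Next, $m=r^nw$ satisfies $\dot m=Ym$ and $f=Ym/r^N$. For $\rho<r$ in $J$ this gives

$$\frac{m(\rho)}{m(r)}\le\Big(\frac\rho r\Big)^{0.9N},\qquad \frac{u(\rho)}{u(r)}\le\frac{f(\rho)}{f(r)}\le\frac{10}9\Big(\frac r\rho\Big)^{0.1N}.$$

So $H(\rho)\le\frac{10}9(\rho/r)^{0.8N}H(r)$, and $\int_0^rH\,d\theta=\int_0^rHY\,dt-H(r)\le H(r)$.

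(4) If $b<10$ throughout, then $u$ is bounded away from $0$ by (3), so the pair is not regular. If $b$ reaches $10$, then by (2) the solution continues until $b=aN$. Beyond $r(aN/2)$, the monotonicity of $E$ and (2) give $w^2\le2E(r(aN/2))\le CN\varepsilon^2$. ∎

**Lemma 3.2.** *If a radial ground state exists, then $\kappa\le\varepsilon$.*

*Proof.* Lemma 3.1 applies, by Lemma 2.1. Between $r(aN/2)$ and $r_a$, the variable $t$ increases by at least $\frac12\ln2$, and $Y-X\ge N/2$. Therefore

$$\int_0^{r(aN/2)}H\,d\theta\le H(r(aN/2))\le2^{-N/4}H(r_a).$$

Since $m$ increases, $\int_0^\infty H\,d\theta=\int m\,|du|\ge H(r_a)$. Now (2.4) gives $\kappa\le\frac N2(2^{-N/4}+CN\varepsilon^2)\le\varepsilon$. ∎

Call $(q,\lambda)$ *admissible* if it is regular and $0<\kappa\le\varepsilon$. Then $\beta=\frac{N-2}2+O(N\varepsilon)$. Define the amplitude

$$\Lambda(r)=S\,y^{-2\beta-2},\qquad\Lambda_a=\Lambda(r_a).$$

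By (2.2),

$$\frac d{dt}\ln\Lambda=\beta(q+1)^2\ell . \tag{3.1}$$

**The limit equation.** Let $G(s,b)=\sqrt{(1-be^{-s})_+}$. As $G$ is nonincreasing in $b$, the distance between two solutions of $B'=G(s,B)$ is nonincreasing in $s$. Let $B_{s_0}$ be the forward solution with $B_{s_0}(s_0)=0$. It satisfies $B_{s_0}e^{-s}<1$, because at a first point of equality the derivative of this product would be $-1$.

As $s_0\to-\infty$, the functions $B_{s_0}$ increase to a solution $B$ of (1.2), and

$$0\le B-B_{s_0}\le e^{s_0}\quad\text{on }[s_0,\infty).$$

The same contraction property gives uniqueness in (1.2). For $s\ge0$ we have $0\le1-B'\le Be^{-s}\le(1+s)e^{-s}$. So $B$ is strictly increasing on $[0,\infty)$, and $\Gamma\in(0,e]$ exists.

**Lemma 3.3.** *For admissible pairs, $|\ell(r_a)|\le C\varepsilon$ and $\Lambda_a\le(\Gamma+o(1))N$. If $s_0$ is fixed, $\lambda=Ne^{-s_0}$ and $0<\kappa\le\varepsilon$, then $(q,\lambda)$ is admissible for large $N$, and*

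$$\Lambda_a\ge\big(\Gamma\exp(-e^{s_0})-o(1)\big)N .$$

*Proof.* Substitute $Y-n=1-(q+1)(X/2-\ell)$ in (2.3):

$$\dot\ell+\Big(Y-X-\frac{q+1}2XT^2\Big)\ell=\kappa X+\frac{XT^2}2\Big(1-\frac{q+1}2X\Big).$$

On $[r(10),r_a]$, Lemma 3.1 shows that the coefficient of $\ell$ is at least $N/2$, and that the right side is $O(N\varepsilon+e^{-b/2})$. Also $|\ell(r(10))|\le N$ and $\dot b\le2b\le2aN$. Hence

$$|\ell|\le C\big(\varepsilon+N^{-1}e^{-b/2}\big)+N(10/b)^{N/4},$$

because the right side is a supersolution for $C$ large. This proves the bound on $\ell(r_a)$.

Fix $K\ge20$. By (3.1) and $dt\le db/b$, the function $\ln\Lambda$ varies by $O(e^{-K/2})+o(1)$ on $[r(K),r_a]$. At $r(K)$ we have $\ell=o(1)$, so $N-Y=X+o(1)=K+O(K^2e^{-K})+o(1)$. Introduce the increasing variable $s=\ln(N/S)$, and let $s_K$ be its value at $r(K)$. We obtain

$$\ln(\Lambda_a/N)=K-s_K+O(e^{-K/2})+o(1). \tag{3.2}$$

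Until $b$ reaches $K$, we have $be^{-s}=w^2y^2\le1$ and $y=1+o(1)$. Thus, whether or not the pair is regular,

$$\frac{db}{ds}=\frac2{q+1}\sqrt{y^2-be^{-s}}-\frac{q-1}{q+1}\,b=G(s,b)+o(1). \tag{3.3}$$

Define $s^K$ by $B(s^K)=K$, and fix $s_1<0$. At $s=\max\{s_1,\ln(N/\lambda)\}$ we have $b\le e^{s_1}$. If $s_K\le s^K$, then (3.3) and the monotonicity of $G$ give $K\le B(s_K)+e^{s_1}+o(1)$. Since $s_1$ is arbitrary, $s_K\ge s^K-o(1)$ in all cases. Insert this in (3.2) and let $K\to\infty$ to get the upper bound.

If $\lambda=Ne^{-s_0}$, then (3.3) gives $b=B_{s_0}+o(1)$ until $b$ reaches $K$, and $s$ stays in a bounded interval meanwhile. So $w^2=be^{-s}/y^2$ stays away from $1$, and $b$ does reach $K$. The pair is regular by Lemma 3.1(4). By (3.2), $\ln(\Lambda_a/N)$ tends to $\lim_{s\to\infty}(B_{s_0}(s)-s)\ge\ln\Gamma-e^{s_0}$. ∎

**Lemma 3.4.** *There is an absolute $\delta\in(0,0.01]$ such that, for admissible pairs, $y$ decreases from $y(r_a)$ to $\frac12-\delta$ on an interval $[r_a,r_2]\subset(0,R)$. Let $H_0$ be the value of $H$ there at $y=\frac12$. Uniformly on $[r_a,r_2]$,*

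$$\begin{gathered}X=(N-2)(1-y)+O(\varepsilon^{1/2}),\qquad\dot y=-2y(1-y)+O(\varepsilon^{1/2}),\\ H\sim H_0\,\frac{(4y(1-y))^{N/2}}{2y},\qquad S\sim\Lambda_ay^N,\qquad w^2\sim\Lambda_a(1-y)y^{N-1}.\end{gathered} \tag{3.4}$$

*Moreover $\int_0^{r_2}(N-2Y)_+\,dt\le aN/20$, and*

$$\begin{aligned}I_0&:=\int_0^{r_2}H\,d\theta\sim H_0\sqrt{\pi N/2},\\ I_1&:=\int_0^{r_2}\frac{Hw^2\,d\theta}{(1+c)^2}=I_0\Big[\Big(\frac{\sqrt6}{108}+o(1)\Big)\Lambda_a\gamma^N+O(0.6^N)\Big].\end{aligned} \tag{3.5}$$

*Proof.* At $r_a$ we have $X\ge aN$ and $\ell=O(\varepsilon)$, so $0.9\le y\le1-a/2$. As long as $|\ell|\le\varepsilon^{1/2}$ and $y\ge\frac12-\delta$, the first line of (3.4) follows from the definition of $\ell$ and (2.2). This stage therefore lasts a $t$-time at most $C_0$, an absolute constant independent of $\delta$. During it $Y-X\ge-2\delta N$.

Choose $\delta$ with $2\delta C_0\le a/20$. Then (2.3) gives

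$$|\ell|\le CN^2\varepsilon\,e^{aN/20}=o(\varepsilon^{1/2}).$$

So the stage continues until $y=\frac12-\delta$. The same choice of $\delta$ bounds $\int(N-2Y)_+dt$. Integrating (3.1) and $\dot H=H(Y-X)$, and using $w^2=cXS/Y$, gives the second line of (3.4).

By Lemma 3.1(3), the interval $(0,r_a)$ contributes at most $H(r_a)\le CH_0\,0.6^N$ to each of $I_0$ and $I_1$. On $[r_a,r_2]$ we have $d\theta\sim\frac N{2y}|dy|$. Now (3.5) follows from Laplace's method, applied at the interior points $y=\frac12$ and $y=\frac34$ respectively:

$$\int y^{\frac N2-2}(1-y)^{\frac N2}dy\sim4\cdot2^{-N}\sqrt{\frac{\pi}{2N}},\qquad \int y^{\frac{3N}2-3}(1-y)^{\frac N2+1}dy\sim\frac{16}{27}\Big(\frac\gamma2\Big)^N\sqrt{\frac{3\pi}{16N}}.\qquad ∎$$

In particular, Lemma 2.2 applies to admissible pairs. Hence *admissibility is preserved when $q$ increases (below $q_S$) or $\lambda$ decreases.*

## 4. Locating the threshold

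For an admissible pair, define $r_1\in(r_a,r_2)$ by $y(r_1)=\frac12-N^{-1/3}$. It depends continuously on $(q,\lambda)$. By (3.4), $X>\beta$ on $[r_1,r_2]$. As long as $X\ge\beta$ beyond $r_1$, the function $b$ is nonincreasing, so

$$Nb\le\frac{N^2}4-N^{4/3},\qquad Y=\frac{Nb}{cX}\le\beta-N^{1/3}. \tag{4.1}$$

We say that the pair has

- *type $\mathcal T$* if $X=\beta$ somewhere in $(r_1,R)$;
- *type $\mathcal C$* if it does not have type $\mathcal T$ and $R<\infty$.

A pair of neither type gives a ground state.

At the first point beyond $r_1$ where $X=\beta$, (2.2) and (4.1) give $\dot X<0$. So type $\mathcal T$ is open among admissible pairs. Type $\mathcal C$ is also open, since it says that $u$ crosses and $Z>0$ on the compact interval $[r_1,R]$.

**Lemma 4.1.** *Fix $N$ and $q$ with $0<\kappa\le\varepsilon$. For small $\lambda$, the pair has type $\mathcal C$, $P>0$ on $(0,R)$, and $X$ takes the value $N/(q+1)$ exactly once.*

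*Proof.* We have $w^2\le2E(0)\le\lambda$. So for small $\lambda$ the pair is regular, and by (2.3) both $P$ and $H\ell$ increase strictly from $0$. As $P(\infty)=0$ is then impossible, $R<\infty$.

If $X=\beta$, then $\ell>0$ gives $Y>N-\beta-1>\beta$. By (4.1), this excludes type $\mathcal T$. If $X=N/(q+1)$, then $\ell>0$ gives $Y>N/2$, so $\dot X/X>1+\kappa-nT^2>0$. Since $X$ runs from $0$ to $\infty$, the last claim follows. ∎

Since $(0,\lambda]$ is connected, we obtain the following criterion.

**Corollary 4.2.** *If $(q,\lambda)$ is admissible and not of type $\mathcal C$, then $(q,\lambda')$ gives a ground state for some $\lambda'\le\lambda$.*

Let $\mathcal G$ be the set of $q\in(q_0,q_S)$ for which a radial ground state exists.

**Proposition 4.3.** *The set $\mathcal G$ is nonempty, and $q_*=\inf\mathcal G$ satisfies $q_S-q_*\sim\frac{\sqrt6}{54}\Gamma N\gamma^N$.*

*Proof.* Put $\kappa_N=\frac{\sqrt6}{216}\Gamma N^2\gamma^N$. Note that $q_S-q\sim4\kappa/N$ and $\gamma>0.6$.

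A ground state is admissible by Lemma 3.2. On $[r_2,\infty)$ it satisfies $w^2\le2E(r_2)\le CN2^{-N}$. By (2.4), (3.5) and Lemma 3.3,

$$\kappa\le\frac N2\Big(\frac{I_1}{I_0}+CN2^{-N}\Big)\le(1+o(1))\kappa_N .$$

Conversely, consider a pair of type $\mathcal C$. On $[r_2,R)$ we have $X\ge\beta$ and $b\le b(r_2)$, so $Y/X\le1-3\delta^2$. Hence $dH/d\theta\le-3\delta^2H$, and $\int_{r_2}^RH\,d\theta\le CH(r_2)=o(I_0)$. Since $P(R)=R^N(1-c)>0$, (2.3) yields

$$\kappa\ge(1-o(1))\,\frac N2\,\frac{I_1}{I_0}. \tag{4.2}$$

Fix $\vartheta\in(0,1)$, and choose $s_0$ with $\exp(-e^{s_0})>\vartheta$. Take $\lambda=Ne^{-s_0}$, and take $q$ with $\kappa=\vartheta\kappa_N$. For large $N$, Lemma 3.3 and (3.5) show that this pair is admissible and violates (4.2). By Corollary 4.2, $q\in\mathcal G$. ∎

## 5. Monotonicity in the exponent

**Proposition 5.1.** *If $(q,\lambda)$ gives a ground state, then $(\tilde q,\lambda)$ is not of type $\mathcal C$ for any $\tilde q>q$ sufficiently close to $q$.*

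*Proof.* Let $\eta=\partial_qu$, at fixed $\lambda$. Then $L\eta=f\theta$, and near $0$ we have $\eta=O(r^4)$ and $\eta'=O(r^3)$.

*Step 1: an upper bound for $\eta$.* By (2.5), $\omega=\eta/T$ solves

$$\omega_{\tau\tau}+c(2Y-N)\omega_\tau+n\omega=rY\theta .$$

So $F=(\omega_\tau^2+n\omega^2)^{1/2}$ vanishes at $r=0$ and satisfies $F_\tau\le c(N-2Y)_+F+rY\theta$.

On $(0,r_2]$ we have $\theta\le CN$. The arclength satisfies $\int_0^r r\,d\tau\le r+1-u\le CNr$. Indeed, $|u'|\le1$ for $r\le N/(2\lambda)$, and $1\le2\lambda r/N\le8Nr$ otherwise. Gronwall's inequality and Lemma 3.4 give

$$\frac{|\omega|}r\le CN^3e^{aN/20}\ \text{ on }(0,r_2],\qquad\frac{|\omega(r_1)|}{r_1}\le e^{CN^{1/3}}. \tag{5.1}$$

Note that $\eta/u=X\omega/r$.

*Step 2: a Wronskian.* Let $W=r^nc^3(Z\eta'-\eta Z')$, so that $W'=r^n(Zf\theta-\eta LZ)$ and $W(0)=0$. We have $r^NS=HY$ and

$$r^nZf=-\Big(\frac{r^NS}{q+1}\Big)'+\Big(\frac N{q+1}-\beta\Big)r^nS .$$

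Integrating by parts and using (2.5), we find

$$W(r)=\frac1{q+1}\int_0^rHY\,d\theta-\frac{HY\theta}{q+1}+O(N\varepsilon)\int_0^rHY\theta\,dt+O(N^2)\int_0^rHw^2\frac{|\omega|}r\,d\theta .$$

Let $r\in[r_1,r_2]$. By (3.4), the first term is at least $N^{3/2}H_0/C$. The other three terms are $o(H_0)$:

- for the second, $H(r)\le CH_0e^{-2N^{1/3}}$;
- for the third, $\int_0^r HY\,dt\le H(r)+I_0$;
- the fourth is $O(N^7e^{aN/20}\gamma^NH_0)$, by (3.5) and (5.1).

Hence $W\ge H_0$ on $[r_1,r_2]$.

*Step 3: growth of $\eta$.* On $[r_1,r_2]$ we have $\frac12N^{2/3}\le X-\beta\le N$. So $r^{N-2}Z^2=H(X-\beta)^2/(cX)$ lies between $H$ and $CNH$, and

$$\frac d{dt}\frac\eta Z=\frac W{r^{N-2}c^3Z^2}\ge\frac{H_0}{CNH}.$$

By (5.1), $|\eta/Z|\le e^{CN^{1/3}}$ at $r_1$. Also $|\dot H|\le NH$ on $[r_1,r_2]$, and $H(r_2)\le CH_0e^{-2\delta^2N}$. Integration gives $(\eta/Z)(r_2)\ge H_0/(CN^2H(r_2))$. Therefore $z=r^{(N-2)/2}\eta$ satisfies

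$$z(r_2)\ge\frac{\sqrt{H_0}\,e^{\delta^2N}}{CN^2}>\sqrt{H_0}\,e^{CN^{1/3}}\ge|z(r_1)| .$$

So there is $\rho\in(r_1,r_2)$ with $z(\rho)>0$ and $z'(\rho)>0$.

*Step 4: comparison beyond $\rho$.* Let $\tilde u$ correspond to $(\tilde q,\lambda)$, and put $v=\tilde u-u$. For $\tilde q>q$ close to $q$, we have $\rho>\tilde r_1$, and at $\rho$ we have $v>0$ and $rv'/v>-\frac{N-2}2$. Suppose $(\tilde q,\lambda)$ has type $\mathcal C$.

On $[\rho,\tilde R)$ write $v'=\sigma(w-\tilde w)$, where $1\le\sigma\le1+\varepsilon$ by Lemma 3.1(4). While $v>0$, put $k=r(w-\tilde w)/v$, so that $k(\rho)>-\frac{N-2}2$. Since $u\le1$,

$$f-\tilde f\ge\lambda(u^{\tilde q}-\tilde u^{\tilde q})\ge-\lambda\tilde q\,\tilde u^{\tilde q-1}v .$$

Hence

$$\dot k\ge-(N-2)k-\sigma k^2-\tilde qN\tilde b .$$

By (4.1), the right side is positive at $k=-\frac{N-2}2$. So $k$ stays above this value, and $\dot v/v=\sigma k\ge-N$. It follows that $v(\tilde R)>0$. But $v(\tilde R)=-u(\tilde R)<0$, a contradiction. ∎

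Let $(q,\lambda)$ give a ground state. Consider the set of $\tilde q\in[q,q_S)$ for which $(\tilde q,\lambda)$ is not of type $\mathcal C$. It contains $q$ and is relatively closed. It also contains a right neighbourhood of each of its points, by the openness of type $\mathcal T$ or by Proposition 5.1. So it is all of $[q,q_S)$, and Corollary 4.2 gives the following.

**Corollary 5.2.** *If $(q,\lambda)$ gives a ground state, then for every $\tilde q\in[q,q_S)$ there is a ground state with $\tilde\lambda\le\lambda$. In particular, $(q_*,q_S)\subset\mathcal G$.*

## 6. The threshold is attained

For $q\in\mathcal G$, let $\lambda_1(q)=d_1^{\,q+1}$ be the least parameter giving a ground state. It exists and is positive, by Lemmas 2.2 and 4.1 and the openness of crossing. All $U_d$ with $d<d_1$ cross. By Corollary 5.2, $\lambda_1$ is nonincreasing in $q$.

**Lemma 6.1.** *The Jacobi field $j=\partial_dU_d|_{d=d_1}$ has at most two zeros in $(0,\infty)$.*

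*Proof.* For $d<d_1$, consider $U_{d_1}-U_d$ between $0$ and the first zero of $U_d$. It is positive at both ends, and its zeros are simple by ODE uniqueness. So the number of zeros does not depend on $d\in(0,d_1)$.

We count them for small $d$. The zeros then lie at large radii. There the Pohozaev function of $U_{d_1}$ is negative, since it eventually increases to $0$. That of $U_d$ is positive, by Lemma 4.1.

For fixed radius and height, $P$ is a strictly convex function of $w$, with minimum where $X=N/(q+1)$. Thus, at an intersection, $w_d<w_{d_1}$ if $X_d\le N/(q+1)$, and $w_d>w_{d_1}$ otherwise. By Lemma 4.1, the sign of $w_d-w_{d_1}$ changes at most once along the sequence of intersections. Since it also alternates, there are at most two intersections.

Finally, each zero of $j$ is simple, and so produces a nearby intersection as $d\uparrow d_1$. ∎

**Lemma 6.2.** *For large $N$ and every $q\in\mathcal G$, we have $|U_{d_1}'|\le N$.*

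*Proof.* By Lemma 2.2, $w$ is maximal at the first point $r_0$ where $Y=n$. If the lemma fails, then $c(r_0)\le1/N$ along a sequence $N\to\infty$.

Since $w/r$ decreases, $w(\nu r_0)\ge\nu w(r_0)$ for $0<\nu<1$. Integrating $-u'=\varphi^{-1}(w)$ gives

$$u(\nu r_0)-u(r_0)\ge r_0\big(\sqrt{1-\nu^2}-c(r_0)\big).$$

Therefore

$$\frac1n=\frac1{Y(r_0)}=\int_0^1\nu^n\frac{f(\nu r_0)}{f(r_0)}\,d\nu\ge\frac1N+q\,\xi(r_0)\Big(\sqrt{\pi/2}+o(1)\Big)N^{-3/2}.$$

So $\mu=\sqrt N\,q\,\xi$ satisfies $\mu(r_0)\le\sqrt{2/\pi}+o(1)$. Along a subsequence, $\mu(r_0)\to\mu_0\in[0,0.8]$.

Put $\sigma=\sqrt N(\tau-\tau(r_0))$, $g=\sqrt N\,c>0$ and $h=n-Y$. Then $w^2=1-g^2/N$, and (2.2) becomes

$$g_\sigma=w^2h,\qquad h_\sigma=\frac{n-h}N\big(\mu w-g(1+h)\big),\qquad\mu_\sigma=\frac\mu N\Big(g+\frac{\mu w}q\Big).$$

Thus $(g,h)$ converges locally uniformly to the solution of

$$g'=h,\qquad h'=\mu_0-g(1+h),\qquad g(0)=h(0)=0,$$

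on its forward interval of existence. The limit has $g\ge0$. So $(g-\mu_0)^2+h^2$, whose derivative is $-2gh^2$, is nonincreasing. The limit is therefore global, with $0\le g\le2\mu_0\le1.6$.

By (2.5), $\omega=j/T$ solves

$$\omega_{\sigma\sigma}+(g+o(1))\,\omega_\sigma+(1+o(1))\,\omega=0\qquad\text{on }[0,100].$$

Its Prüfer angle increases at rate at least $1-g/2-o(1)\ge0.2-o(1)$. So $j$ has at least three zeros, contradicting Lemma 6.1. ∎

**Proof of Theorem 1.** Fix a large $N$ and let $q\downarrow q_*$. By monotonicity and Lemma 2.1, $\lambda_1(q)$ tends to a limit in $(0,\infty)$. By Lemma 6.2, the corresponding solutions all solve the problem truncated with $\varphi_N$. They converge locally in $C^1$ to a solution of that problem with exponent $q_*$, satisfying $u\ge0$ and $|u'|\le N$.

The limit is strictly decreasing, hence positive, and so it solves (2.1) with $R=\infty$. Thus $\mathcal G=[q_*,q_S)$, and Proposition 4.3 gives the asymptotics.

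Theorem 2, proved independently below, excludes nonradial ground states for $q_0<q<q_*$. The ranges $q\le q_0$ and $q\ge q_S$ are covered by the results of [BP] and [NS] quoted in §1. ∎

## 7. Proof of Theorem 2

Here $N\ge3$ is arbitrary, $u$ solves (1.1), and constants may depend on $u$.

*Step 1: $Du\to0$ at infinity.* The unit field $(-Du,1)/\sqrt{1+|Du|^2}$ on $\mathbb R^{N+1}$ has divergence $u^q$, and is the outer normal of the subgraph of $u$. By the divergence theorem, the subgraph is a $(\Lambda,r_0)$-perimeter minimizer in the sense of [M], with $\Lambda=\sup u^q$ and $r_0=1/\Lambda$.

For a convergent sequence of such minimizers, the normals converge along boundary points tending to a regular point of the limit [M, Theorem 26.6]. If $|x_k|\to\infty$, the translates of the subgraph by $(-x_k,0)$ converge to the lower half-space. Hence $Du(x_k)\to0$.

The equation thus reads $a_{ij}(Du)u_{ij}=-u^q$, with $a_{ij}(Du)\to\delta_{ij}$ at infinity.

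*Step 2: decay.* Let $M=u^{1/\beta}$, and suppose $|x|M(x)$ is unbounded. The doubling lemma [PQS, Lemma 5.1] gives points $x_k$ with $|x_k|M(x_k)>2k$ and $M\le2M(x_k)$ on $B(x_k,k/M(x_k))$. These balls go to infinity.

By $W^{2,p}$ estimates, a subsequence of $u(x_k+\cdot/M(x_k))/u(x_k)$ converges to a positive entire solution of $-\Delta v=v^q$. For $q<q_S$ there is none [GS]. Hence $u\le C|x|^{-\beta}$.

By $W^{2,p}$ and Schauder estimates, the functions $\rho^\beta u(\rho\,\cdot)$ are then bounded in $C^{2,\alpha}$ on fixed annuli as $\rho\to\infty$.

*Step 3: the potential at infinity.* The function $v(t,\cdot)=e^{\beta t}u(e^t\,\cdot)$ on $\mathbb R\times\mathbb S^{N-1}$ satisfies

$$v_{tt}+(N-2-2\beta)v_t+\Delta_{\mathbb S}v-\mu v+v^q=O(e^{-2(\beta+1)t}),\qquad\mu=\beta(N-2-\beta).$$

Multiply by $v_t$ and integrate. Since $2\beta\ne N-2$, we get $\int_0^\infty\!\int_{\mathbb S}v_t^2<\infty$. So every limit of translates of $v$ as $t\to\infty$ is a nonnegative solution $V$ of $\Delta_{\mathbb S}V-\mu V+V^q=0$.

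For $q_0<q<q_S$, the only such solutions are $0$ and $\mu^{1/(q-1)}$ ([GS]; [BV, Theorem 6.1]). Consequently

$$\limsup_{|x|\to\infty}q|x|^2u^{q-1}\le q\mu=\frac{N^2}4-\Big(\beta+2-\frac N2\Big)^2<\frac{N^2}4-1 . \tag{7.1}$$

*Step 4: moving planes.* We use the integral form of the method, as in [T]. See [AB] for a related half-space argument for slowly decaying semilinear solutions.

For $s\ge0$, let $u_s(x)=u(2s-x_1,x')$, and let $z=z_s=(u-u_s)_+$ on $\Sigma_s=\{x_1>s\}$. Since $2\beta>N-2$, Step 2 gives $z\in D^{1,2}_0(\Sigma_s)$. With $\mathcal A(p)=p/\sqrt{1+|p|^2}$, testing the equations with $z$ yields

$$\int\big(\mathcal A(Du)-\mathcal A(Du_s)\big)\cdot Dz\le q\int u^{q-1}z^2 .$$

As $Du$ is bounded, the left integrand is at least $|Dz|^2/C$. If $z(x)>0$ and $|x|$ is large, then $u_s(x)<u(x)$ is small, so the reflected point is also far from the origin. By Step 1 and (7.1), there is therefore $\rho$, independent of $s$, such that outside $B_\rho$ the left integrand is at least $(1-N^{-2})|Dz|^2$ and $q|x|^2u^{q-1}\le N^2/4-1$.

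Let $0\le\chi\le1$ be a cutoff equal to $0$ on $B_\rho$ and $1$ outside $B_{2\rho}$. Apply the half-space Hardy inequality

$$\frac{N^2}4\int_{\Sigma_s}\frac{\zeta^2}{|x-se_1|^2}\le\int_{\Sigma_s}|D\zeta|^2$$

to $\zeta=\chi z$. Since $|x|\ge|x-se_1|$ on $\Sigma_s$, we obtain

$$q\int u^{q-1}z^2\le(1-2N^{-2})\int\chi^2|Dz|^2+C\int_{B_{2\rho}}z^2 .$$

Together with Sobolev's inequality, these estimates give

$$\int|Dz|^2\le C\int_{B_{2\rho}}z^2\le C\,\big|\{z>0\}\cap B_{2\rho}\big|^{2/N}\int|Dz|^2 .$$

So $z_s\equiv0$ whenever $\{z_s>0\}\cap B_{2\rho}$ has small measure, and in particular for $s\ge2\rho$.

Let $\bar s\ge0$ be least such that $z_s\equiv0$ for all $s\ge\bar s$. Suppose $\bar s>0$. By the strong maximum principle, either $u\equiv u_{\bar s}$ or $u<u_{\bar s}$ in $\Sigma_{\bar s}$. In the second case the measure above is small for $s$ near $\bar s$, contradicting minimality.

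So either $u$ has a symmetry plane orthogonal to $e_1$, or $u(x)\le u(-x_1,x')$ for $x_1>0$. Repeating the argument with $-e_1$ gives a symmetry plane in either case.

The same holds in every direction. All these planes contain the barycentre of $(u-\frac12\max u)_+$, so $u$ is radial about that point. ∎

## 8. Proof of Theorem 3

Let $d^{q+1}>2qN^2$. By Lemma 2.1, the flux of $U_d$ reaches $1$ at a radius $\rho\le N^2/(nd^q)$, and $U_d(\rho-)\ge d/2$. Following [BCD], we let the solution jump there while keeping the flux continuous.

For $r>\rho$ we seek $U(r)=\rho\,v(r/\rho)$, where for $s\geq1$

$$v(s)=\int_s^\infty\varphi^{-1}(w[v](\sigma))\,d\sigma,\qquad w[v](s)=s^{-n}\Big(1+\rho^{q+1}\int_1^s\sigma^nv^q\,d\sigma\Big). \tag{8.1}$$

Let $\bar w(s)=s^{-n}(2-1/s)$. Then $\bar w\le1/s$, so

$$\bar v(s):=\int_s^\infty\varphi^{-1}(\bar w)\,d\sigma\le\int_s^\infty\frac{2\sigma^{-n}\,d\sigma}{\sqrt{1-\sigma^{-2}}}\le M_1s^{2-N}.$$

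Since $q(N-2)>N$, we have $\int_1^s\sigma^n\bar v^q\,d\sigma\le M_2(1-1/s)$. Here $M_1$ and $M_2$ depend only on $N$ and $q$.

Take $d$ so large that $\rho^{q+1}M_2\le1$ and $\rho M_1<d/2$. Then $w[\bar v]\le\bar w$. So the order-preserving map defined by (8.1) sends $\{0\le v\le\bar v\}$ into itself. Its iterates starting from $0$ increase to a positive fixed point $v$, with $w[v](1)=1$ and $w[v]<1$ on $(1,\infty)$.

Set $U=U_d$ for $r<\rho$, and $U=\rho\,v(r/\rho)$ for $r>\rho$. This function is positive, bounded and decreasing, and it tends to $0$. It solves the equation classically for $r\ne\rho$. It jumps down at $r=\rho$, where its flux $w$ is continuous and equal to $1$.

The field $\mathbf z=-w(|x|)\,x/|x|$ is Lipschitz, with $|\mathbf z|\le1$ and $-\operatorname{div}\mathbf z=U^q$. For every $V\in BV_{\rm loc}$,

$$\sqrt{1+|DV|^2}\ \ge\ \mathbf z\cdot DV+\sqrt{1-|\mathbf z|^2}\,dx$$

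as measures. Equality holds for $V=U$, including on the jump sphere, where $\mathbf z=-x/|x|$ is the direction of $DU$. Subtracting the two relations and integrating by parts gives (1.3). ∎
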